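\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newcommand\RR{{\mathbb R}}
\newcommand\cT{{\mathcal T}}
\newcommand\cB{{\mathcal B}}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\aff{aff}
\DeclareMathOperator\inte{int}
\DeclareMathOperator\st{st}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\title[Non-crossing chords and free sums]
{Non-crossing chords or why webs of stars triangulate free sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B11 (57Q15)}
\keywords{triangulations of point configurations, free sums, webs of stars}

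\begin{document}

\begin{abstract}
  A short proof is given of the classification, due to Assarf, Joswig and
  Pfeifle, of the triangulations of a free sum of two point configurations.
  Both directions are derived from one criterion for when two segments
  joining the summands cross.  The condition on the stabbing order in the
  original statement turns out to hold automatically.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
Describing all triangulations of a point configuration is a basic problem in
polyhedral geometry, and explicit answers are rare; the standard reference is
the book \cite{DRS} by De Loera, Rambau and Santos.  If a configuration is
built from two smaller ones, one may hope to reduce the problem to the two
pieces.  For free sums such a reduction was found by Assarf, Joswig and
Pfeifle \cite{AJP}.  Our aim is a short and self-contained proof of their
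classification, in full generality.

Let $X=\RR^d\times\{0\}$ and $Y=\{0\}\times\RR^e$, where $d,e\ge1$.  We fix
finite sets $P\subset X$ and $Q\subset Y$, each of which contains the origin
and has it in the interior of its convex hull.  Their \emph{free sum} is
\[
  P\oplus Q \ := \ P\cup Q \ \subset \ \RR^{d+e} \enspace .
\]
The classification uses triangulations $\triangle_P$ and $\triangle_Q$ of the
summands and a compatible pair of \emph{webs of stars}.  These assign to each
facet of either triangulation a star-shaped ball in the other one, or the
empty set.  The first half of the result \cite[Theorem~4.9]{AJP} extracts such
data from an arbitrary triangulation of $P\oplus Q$; this is our
Theorem~\ref{thm:first}.  The second half \cite[Theorem~5.7]{AJP} states that
all such data define triangulations; this is our Theorem~\ref{thm:second}.

The only earlier proof known to us is the original one, in which the second
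half is the harder part.  There, a hyperplane separating two given simplices
is assembled from hyperplanes in the summands, with cases according to a
\emph{stabbing order}.  A further case analysis finds a neighbor across each
interior face of codimension one.  We argue with points instead of simplices.
Each simplex is swept out by \emph{chords}, i.e., segments from a point of $X$
to a point of~$Y$.  Compatibility directly forbids two chords to cross, and
this gives the intersection property.  The chords through a fixed point are
parametrized by an interval, and its connectedness gives the covering
property.  The stabbing order is not needed in either half.  We use Farkas'
lemma once, only to show that our statements imply those of \cite{AJP}.

Some ingredients are borrowed.  For the first half we keep two ideas from
\cite[Section~3]{AJP}: intersecting a triangulation with $X$ and $Y$, and
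deriving contradictions from a pair of crossing segments.  Everything we need
about them is proved below.  Our point of view comes from the familiar fact
that the free sum is a projection of the join, with fibers of dimension at
most one.  The parameter along the chords is the height of a piecewise linear
section of this projection.  Edelman and Reiner \cite{ER} and Rambau
\cite{Rambau} studied triangulations of cyclic polytopes through sections of
this kind.

Section~\ref{sec:toolbox} contains the definitions and two lemmas.
Sections~\ref{sec:first} and~\ref{sec:second} prove the two halves of the
classification, independently of each other.  In
Section~\ref{sec:application} we turn the classification into a bijection,
and we end with some open questions.

\section{Toolbox}\label{sec:toolbox}

\subsection{Star-shaped balls and webs of stars}
A \emph{triangulation} $\triangle$ of a point configuration is a geometric
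simplicial complex which covers the convex hull and whose vertices are among
the given points.  Its $k$-dimensional cells form the set $\triangle^{=k}$,
and its full-dimensional cells are its \emph{facets}.  We identify a
subcomplex with the union of its cells.  The \emph{star} $\st_\triangle(0)$ is
the union of the facets containing the origin.  Interiors and boundaries of
subsets of $X$ or $Y$ are taken in $X$ or $Y$, respectively.  For simplices
$f\subset X$ and $g\subset Y$, possibly empty, we put
$f\oplus g:=\conv(f\cup g)$.  The letter $\sigma$ always denotes a facet of a
triangulation $\triangle_P$ of $P$, and $\tau$ a facet of a triangulation
$\triangle_Q$ of~$Q$.

The following notions are those of \cite{AJP}.  For a triangulation
$\triangle$ of $P$ or $Q$, let $\cB_\triangle$ consist of the empty set and
of all subcomplexes $S$ which are full-dimensional balls and \emph{strictly
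star-shaped}, that is,
\begin{equation}\label{eq:strict}
  \lambda S \ \subseteq \ \inte S \qquad\text{for all } 0\le\lambda<1 \enspace .
\end{equation}
Such a ball is a union of facets, and its boundary is a union of cells of
codimension one.

\begin{observation}\label{obs:facet}
  A facet which meets the interior of $S\in\cB_\triangle$ is contained in $S$.
  Indeed, $S$ then contains an interior point of the facet, and that point
  lies in no other cell.  In particular, $\st_\triangle(0)\subseteq S$ unless
  $S$ is empty.
\end{observation}

Two facets of $\triangle_P$ satisfy $\sigma\preceq\sigma'$ in the
\emph{stabbing order} if they are equal or if the following both hold.  Every
hyperplane which weakly separates them has the origin in the closed half-space
containing $\sigma$, and at least one such hyperplane misses the origin.  The
same definition applies to $\triangle_Q$.

\begin{definition}\label{def:web}
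  Two maps $\alpha\colon\triangle_P^{=d}\to\cB_{\triangle_Q}$ and
  $\beta\colon\triangle_Q^{=e}\to\cB_{\triangle_P}$ are \emph{compatible} if,
  for all $\sigma$ and $\tau$, exactly one of the inclusions
  \[
    \tau\subseteq\alpha(\sigma) \qquad\text{and}\qquad \sigma\subseteq\beta(\tau)
  \]
  holds.  Then $\alpha$ determines $\beta$, and we set
  \begin{equation}\label{eq:T}
    \begin{aligned}
      \cT(\triangle_P,\triangle_Q,\alpha) \ := \
      &\bigl\{\sigma\oplus g \bigm| \sigma\in\triangle_P^{=d},\
        g\in(\partial\alpha(\sigma))^{=e-1}\bigr\} \\
      {}\cup{}
      &\bigl\{f\oplus\tau \bigm| \tau\in\triangle_Q^{=e},\
        f\in(\partial\beta(\tau))^{=d-1}\bigr\} \enspace .
    \end{aligned}
  \end{equation}
  The map $\alpha$ is a \emph{web of stars} if $\sigma\preceq\sigma'$ implies
  $\alpha(\sigma)\subseteq\alpha(\sigma')$, and likewise for $\beta$.  We call
  $\alpha$ \emph{proper} if it belongs to a compatible pair of webs of stars
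  and
  \begin{equation}\label{eq:normal}
    \alpha(\sigma) \ = \ \st_{\triangle_Q}(0)
    \qquad\text{whenever } 0\in\sigma \enspace .
  \end{equation}
  A triangulation of $P\oplus Q$ whose set of facets is \eqref{eq:T} for a
  proper $\alpha$ is a \emph{$P$-sum-triangulation}.  Exchanging the summands
  defines \emph{$Q$-sum-triangulations}.
\end{definition}

After the next lemma the stabbing order will not appear in any proof.  Its
first step is a variant of \cite[Lemma~2.6]{AJP}.

\begin{lemma}\label{lem:order}
  Any two compatible maps $\alpha$ and $\beta$ are webs of stars.
\end{lemma}
\begin{proof}
  Let $\sigma\preceq\sigma'$ be distinct.  By definition, every linear form on
  $\RR\times X$ which is non-positive on $\{1\}\times\sigma$ and on
  $-(\{1\}\times\sigma')$ is non-positive on $(1,0)$.  Farkas' lemma
  \cite[Section~1.4]{Ziegler} says that a finitely generated cone is the
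  intersection of the closed linear half-spaces containing it.  Hence
  $(1,0)=a(1,p)-b(1,p')$ for some $p\in\sigma$, $p'\in\sigma'$ and $a,b\ge0$.
  This means that $p=\frac{b}{1+b}\,p'$.

  If $\tau\not\subseteq\alpha(\sigma')$, then
  $p'\in\sigma'\subseteq\beta(\tau)$, and so $p\in\inte\beta(\tau)$ by
  \eqref{eq:strict}.  Observation~\ref{obs:facet} gives
  $\sigma\subseteq\beta(\tau)$, that is, $\tau\not\subseteq\alpha(\sigma)$.
  Thus $\alpha(\sigma)\subseteq\alpha(\sigma')$.  The proof for $\beta$ is
  symmetric.
\end{proof}

\subsection{Chords}
A \emph{chord} is a pair $(p,q)\in X\times Y$; either point may be the origin.
At \emph{time} $t\in[0,1]$ it \emph{passes through} the point $(1-t)p+tq$.
Two chords, not necessarily distinct, \emph{cross} if they pass through the
same point at different times.  The ``if'' part of the following criterion is
essentially \cite[Lemma~3.2]{AJP}.

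\begin{lemma}\label{lem:cross}
  Two chords cross if and only if they can be labeled $(p,q)$ and $(p',q')$
  such that
  \[
    p=\lambda p' \quad\text{and}\quad q'=\mu q
    \qquad\text{for some } \lambda,\mu\in[0,1) \enspace .
  \]
\end{lemma}
\begin{proof}
  Let $0\le t<t'\le1$.  As $X$ and $Y$ are complementary, the equation
  $(1-t)p+tq=(1-t')p'+t'q'$ is equivalent to $p=\lambda p'$ and $q'=\mu q$,
  where $\lambda=(1-t')/(1-t)$ and $\mu=t/t'$ lie in $[0,1)$.  Every pair
  $\lambda,\mu\in[0,1)$ occurs, namely for $t'=(1-\lambda)/(1-\lambda\mu)$ and
  $t=\mu t'$.
\end{proof}

\section{Every triangulation of the free sum yields webs of stars}
\label{sec:first}
\noindent
Let $\triangle$ be a triangulation of $P\oplus Q$.  In this section we write
each of its cells as $f\oplus g$, where $f$ is spanned by the vertices in $X$
and $g$ by the remaining vertices.  So $f$ and $g$ are disjoint faces.  The
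pairs in $f\times g$ are the \emph{chords of}~$\triangle$.

\begin{observation}\label{obs:nocross}
  Chords of $\triangle$ do not cross.  Indeed, if one of them passes through
  $z$ at time $t$, then $t$ is the sum of the barycentric coordinates of $z$
  at the vertices outside $X$.  This number depends on $z$ only.
\end{observation}

Let $\zeta$ be the cell with the origin in its relative interior.  If both
parts of $\zeta$ were non-empty, one of its chords $(p,q)$ would pass through
$0$ at a time $0<t<1$.  Then $p=q=0$, although the parts are disjoint.  So
$\zeta\subset X$ or $\zeta\subset Y$, and accordingly the origin is said to
\emph{lie in the $P$-part} or \emph{in the $Q$-part}.  Exchanging the summands
if necessary, we assume that $\zeta\subset X$.  Every cell containing the
origin has $\zeta$ as a face, and therefore
\begin{equation}\label{eq:nozero}
  0\notin g \qquad\text{for each cell } f\oplus g \text{ of } \triangle \enspace .
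\end{equation}

\subsection{The slices triangulate the summands}
From \eqref{eq:nozero} we read off
\begin{equation}\label{eq:slices}
  (f\oplus g)\cap X \ = \ f \enspace , \qquad
  (f\oplus g)\cap Y \ = \
  \begin{cases}
    g & \text{if } 0\notin f \,,\\
    \conv(\{0\}\cup g) & \text{if } 0\in f \,.
  \end{cases}
\end{equation}
The last set is a simplex, because $f$ is disjoint from $\aff g$.
Intersecting a polytopal complex with a subspace gives a polytopal complex.
Hence the \emph{slices}
\[
  \triangle_P \ := \ \{c\cap X \mid c\in\triangle\} \qquad\text{and}\qquad
  \triangle_Q \ := \ \{c\cap Y \mid c\in\triangle\}
\]
are triangulations of $P$ and $Q$.  They are the ones used in
\cite[Section~3.2]{AJP}.  By \eqref{eq:slices}, all cells of $\triangle_P$ are
cells of $\triangle$, and so are all cells of $\triangle_Q$ which avoid the
origin.  The origin is a vertex of $\triangle_Q$, since $\zeta\cap Y=\{0\}$.

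\subsection{The links bound star-shaped balls}
The \emph{link} $\Lambda(c)$ of $c\in\triangle$ consists of the cells which
are disjoint from $c$ and span a cell together with $c$.  We put
$\bar\Lambda(c):=\{\lambda z\mid z\in\Lambda(c),\ 0\le\lambda\le1\}$.

\begin{proposition}\label{prop:link}
  For each $\sigma$ the set $\bar\Lambda(\sigma)$ is a ball in
  $\cB_{\triangle_Q}$ with boundary $\Lambda(\sigma)$.  For each $\tau$ with
  $0\notin\tau$ the set $\bar\Lambda(\tau)$ is a ball in $\cB_{\triangle_P}$
  with boundary $\Lambda(\tau)$.
\end{proposition}
\begin{proof}
  The link $\Lambda(\sigma)$ is disjoint from $\aff\sigma=X$.  So it is a
  subcomplex of $\triangle_Q$ which avoids the origin, and its dimension is
  less than $e$.  We claim that the ray spanned by any non-zero $y\in Y$ meets
  it exactly once.

  Fix $p\in\inte\sigma$.  For small $\varepsilon>0$ the point $p+\varepsilon y$
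  lies in $\conv(P\oplus Q)$, and any cell containing it also contains $p$.
  Such a cell has the form $\sigma\oplus g$ with $g\in\Lambda(\sigma)$, and
  projecting to $Y$ shows that the ray meets $g$.  If the ray met
  $\Lambda(\sigma)$ in two points $q$ and $\mu q$ with $\mu<1$, then
  $(\lambda p,q)$ and $(p,\mu q)$ would be chords of $\triangle$ for
  $\lambda<1$ close to $1$.  By Lemma~\ref{lem:cross} they would cross,
  contrary to Observation~\ref{obs:nocross}.

  Thus radial projection is a homeomorphism from the compact set
  $\Lambda(\sigma)$ to the unit sphere of $Y$.  Hence
  $\bar\Lambda(\sigma)\subseteq\conv Q$ is a strictly star-shaped ball with
  boundary $\Lambda(\sigma)$.  The interior of a facet of $\triangle_Q$ is
  connected and misses this boundary, so it lies inside or outside the ball.
  The ball is therefore a union of facets.  The proof for $\tau$ is the same,
  with $X$ and $Y$ exchanged.
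\end{proof}

\begin{theorem}\label{thm:first}
  Let $\triangle$ be a triangulation of $P\oplus Q$ with the origin in the
  $P$-part, and let $\triangle_P$ and $\triangle_Q$ be its slices.  Then
  \[
    \alpha(\sigma) \ := \ \bar\Lambda(\sigma) \enspace , \qquad
    \beta(\tau) \ := \
    \begin{cases}
      \emptyset & \text{if $0$ is a vertex of $\tau$,}\\
      \bar\Lambda(\tau) & \text{otherwise}
    \end{cases}
  \]
  are compatible webs of stars, $\alpha$ is proper, and $\triangle$ is the
  $P$-sum-triangulation with facets $\cT(\triangle_P,\triangle_Q,\alpha)$.
\end{theorem}
\begin{proof}
  We start with compatibility.  If $0\in\tau$, then $\beta(\tau)$ is empty,
  and $\tau\subseteq\alpha(\sigma)$ by Observation~\ref{obs:facet}.  Otherwise
  choose non-zero points $p\in\inte\sigma$ and $q\in\inte\tau$.
  Proposition~\ref{prop:link} provides $\lambda,\mu>0$ with
  $\lambda p\in\Lambda(\tau)$ and $\mu q\in\Lambda(\sigma)$.  Neither number
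  equals $1$, since these links miss the interiors of facets.  We have
  \[
    \sigma\subseteq\beta(\tau)\iff\lambda>1 \qquad\text{and}\qquad
    \tau\subseteq\alpha(\sigma)\iff\mu>1 \enspace .
  \]
  The chords $(\lambda p,q)$ and $(p,\mu q)$ of $\triangle$ do not cross.  By
  Lemma~\ref{lem:cross}, $\lambda$ and $\mu$ are neither both less than $1$
  nor both greater than $1$.  So $\alpha$ and $\beta$ are compatible, and they
  are webs of stars by Lemma~\ref{lem:order}.

  If $0\in\sigma$, then by \eqref{eq:slices} the ball $\alpha(\sigma)$ is the
  union of the cells $(\sigma\oplus g)\cap Y$ for $g\in\Lambda(\sigma)$, all
  of which contain the origin.  Together with Observation~\ref{obs:facet} this
  proves \eqref{eq:normal}.

  Finally, a cell $f\oplus g$ is a facet of $\triangle$ if and only if
  $(\dim f,\dim g)$ equals $(d,e-1)$ or $(d-1,e)$.  By \eqref{eq:nozero} and
  the description of the boundaries in Proposition~\ref{prop:link}, these two
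  kinds of facets form the two sets in \eqref{eq:T}.
\end{proof}

By symmetry, a triangulation with the origin in the $Q$-part is a
$Q$-sum-triangulation.

\section{Every compatible pair yields a triangulation}\label{sec:second}
\noindent
Now let $\triangle_P$ and $\triangle_Q$ be arbitrary triangulations of the
summands, let $\alpha$ and $\beta$ be compatible maps, and write
$\cT=\cT(\triangle_P,\triangle_Q,\alpha)$.  A member $f\oplus g$ of $\cT$,
decomposed as in \eqref{eq:T}, is swept out by the chords in $f\times g$.  We
call these the \emph{chords of} $\cT$.  They form the set
\[
  C \ := \ \bigcup_\sigma \bigl(\sigma\times\partial\alpha(\sigma)\bigr)
  \ \cup \ \bigcup_\tau \bigl(\partial\beta(\tau)\times\tau\bigr) \enspace .
\]
We compare $C$ with the two closed sets
\[
  A \ := \ \bigcup_\sigma \bigl(\sigma\times\alpha(\sigma)\bigr)
  \qquad\text{and}\qquad
  B \ := \ \bigcup_\tau \bigl(\beta(\tau)\times\tau\bigr) \enspace ;
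\]
see Figure~\ref{fig:staircase}.  Of the two inclusions in
Definition~\ref{def:web} at least one holds, and thus
$A\cup B=\conv P\times\conv Q$.  At most one holds, and thus, by
Observation~\ref{obs:facet},
\begin{equation}\label{eq:key}
  \sigma\cap\inte\beta(\tau)=\emptyset \quad\text{or}\quad
  \tau\cap\inte\alpha(\sigma)=\emptyset
  \qquad\text{for all } \sigma,\tau \enspace .
\end{equation}

\begin{figure}[htb]
  \centering
  \begin{tikzpicture}[scale=1]
    \draw[->] (0,0) -- (3.4,0) node[right] {$X$};
    \draw[->] (0,0) -- (0,3.4) node[above] {$Y$};
    \draw (1,0) -- (0,1) -- (2,0) -- (0,2) -- (3,0) -- (0,3);
    \draw[dashed,thick] (2,0) -- (0,1.5);
    \foreach \i in {0,1,2,3} {
      \fill (\i,0) circle (1.5pt);
      \fill (0,\i) circle (1.5pt);
    }
    \filldraw[fill=white] (1,0.75) circle (2pt);
    \begin{scope}[xshift=5.5cm]
      \fill[gray!25] (0,0) -- (3,0) -- (3,2) -- (2,2) -- (2,1) -- (0,1) -- cycle;
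      \draw[gray] (0,0) grid (3,3);
      \draw[->] (0,0) -- (3.4,0) node[right] {$p$};
      \draw[->] (0,0) -- (0,3.4) node[above] {$q$};
      \draw[ultra thick] (0,1) -- (2,1) -- (2,2) -- (3,2) -- (3,3);
      \draw[dashed,thick] plot[domain=0.25:0.6667,samples=30]
        ({1/(1-\x)},{0.75/\x});
      \filldraw[fill=white] (2,1.5) circle (2pt);
      \node at (2.5,0.5) {$A$};
      \node at (0.5,2.5) {$B$};
      \node[right] at (3,2.5) {$C$};
    \end{scope}
  \end{tikzpicture}
  \caption{Left: one quadrant of a triangulation for $d=e=1$, with a marked
    point.  Right: its chords form the staircase $C$.  The dashed curve of all
    chords through the marked point meets $C$ exactly once.}
  \label{fig:staircase}
\end{figure}

\subsection{The simplices intersect properly}

\begin{lemma}\label{lem:nocross}
  Chords of $\cT$ do not cross.
\end{lemma}
\begin{proof}
  Suppose that $(p,q),(p',q')\in C$ satisfy $p=\lambda p'$ and $q'=\mu q$ with
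  $\lambda,\mu\in[0,1)$.  We claim that $(p,q)\in A$.  This is clear unless
  $(p,q)\in\partial\beta(\tau)\times\tau$ for some $\tau$.  Since
  $p=\lambda p'$ is interior to $\conv P$, the facets containing $p$ cover a
  neighborhood of $p$.  So one of them, say $\sigma$, is not contained in
  $\beta(\tau)$.  Then $q\in\tau\subseteq\alpha(\sigma)$, which proves the
  claim.  Symmetrically, $(p',q')\in B$.

  Now choose $\sigma$ and $\tau$ with $(p,q)\in\sigma\times\alpha(\sigma)$ and
  $(p',q')\in\beta(\tau)\times\tau$.  By \eqref{eq:strict} we have
  $p\in\sigma\cap\inte\beta(\tau)$ and $q'\in\tau\cap\inte\alpha(\sigma)$.
  This contradicts \eqref{eq:key}.
\end{proof}

\begin{proposition}\label{prop:intersect}
  The members of $\cT$ are $(d+e)$-simplices, and the intersection of any two
  is a face of both.
\end{proposition}
\begin{proof}
  Let $z$ lie in the members $f\oplus g$ and $f'\oplus g'$.  Take any chords
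  $(p,q)\in f\times g$ and $(p',q')\in f'\times g'$ through $z$.  By
  Lemma~\ref{lem:nocross} they pass through $z$ at one and the same time $t$,
  so that
  \[
    z \ = \ (1-t)p+tq \ = \ (1-t)p'+tq' \enspace .
  \]
  Hence $p=p'$ unless $t=1$, and $q=q'$ unless $t=0$.

  For $(f,g)=(f',g')$ this says that each point of $f\oplus g$ is a unique
  convex combination of the $d+e+1$ vertices of $f$ and $g$.  So these are
  affinely independent.  In general it shows that the two simplices intersect
  in $(f\cap f')\oplus(g\cap g')$, which is a face of both.
\end{proof}

\subsection{The simplices fill the convex hull}

\begin{proposition}\label{prop:cover}
  The union of the members of $\cT$ is $\conv(P\oplus Q)$.
\end{proposition}
\begin{proof}
  The union is a closed subset of $\conv(P\oplus Q)$.  So it suffices to find
  a chord of $\cT$ through each $z=x+y\in\conv(P\oplus Q)$ for which $x\in X$
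  and $y\in Y$ are non-zero.  The chords through $z$ are
  \[
    c_t \ := \ \Bigl(\frac{x}{1-t}\,,\ \frac{y}{t}\Bigr)
    \qquad\text{for } 0<t<1 \enspace .
  \]
  The times $t$ with $c_t\in\conv P\times\conv Q=A\cup B$ form a non-empty
  interval $[t_0,t_1]$, where $y/t_0\in\partial\conv Q$ and
  $x/(1-t_1)\in\partial\conv P$.

  A boundary point of $\conv Q$ is not interior to any $\alpha(\sigma)$.  Thus
  $c_{t_0}\in A$ implies $c_{t_0}\in C$, and likewise $c_{t_1}\in B$ implies
  $c_{t_1}\in C$.  So we may assume that $c_{t_0}\in B$ and $c_{t_1}\in A$.
  As the interval is connected and $A$ and $B$ are closed, some $c_t=(p,q)$
  lies in $A\cap B$.  Then $p\in\sigma\cap\beta(\tau)$ and
  $q\in\tau\cap\alpha(\sigma)$ for suitable $\sigma$ and $\tau$.  By
  \eqref{eq:key} we have $p\in\partial\beta(\tau)$ or
  $q\in\partial\alpha(\sigma)$, and hence $c_t\in C$.
\end{proof}

\begin{theorem}\label{thm:second}
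  Let $\triangle_P$ and $\triangle_Q$ be any triangulations of $P$ and $Q$,
  and let $\alpha$ and $\beta$ be compatible maps.  Then
  $\cT(\triangle_P,\triangle_Q,\alpha)$ is the set of facets of a
  triangulation of $P\oplus Q$.  In particular, each proper web of stars
  $\alpha$ defines a $P$-sum-triangulation.
\end{theorem}
\begin{proof}
  All vertices lie in $P\oplus Q$, so this follows from
  Propositions~\ref{prop:intersect} and~\ref{prop:cover}.
\end{proof}

This completes the proof of the classification.

\section{Application: enumeration without repetition}\label{sec:application}
\noindent
Different data may define the same triangulation, and this causes an overcount
in the computations of \cite[Section~6]{AJP}.  The slices single out one
representative.

\begin{corollary}
  Formula \eqref{eq:T} gives a bijection from the triples
  $(\triangle_P,\triangle_Q,\alpha)$ in which $\alpha$ is proper and $0$ is a
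  vertex of $\triangle_Q$ to the triangulations of $P\oplus Q$ with the origin
  in the $P$-part.
\end{corollary}
\begin{proof}
  Let $\triangle$ be the triangulation defined by such a triple, and fix a
  facet $\sigma_0\ni0$ of $\triangle_P$.  By \eqref{eq:normal}, compatibility
  and Observation~\ref{obs:facet}, the set $\beta(\tau)$ is empty if and only
  if $0\in\tau$.  Hence no $\alpha(\sigma)$ is empty, and every $\sigma$ is a
  cell of $\triangle$.  So the origin lies in the $P$-part, and $\triangle_P$
  is the slice by $X$.

  Each $\tau$ with $0\notin\tau$ is a cell of $\triangle$, too.  If
  $0\in\tau$, the face $g$ of $\tau$ opposite to the origin lies in
  $\partial\st_{\triangle_Q}(0)=\partial\alpha(\sigma_0)$, and
  $\tau=(\sigma_0\oplus g)\cap Y$.  So $\triangle_Q$ is the slice by $Y$.
  Finally, $\partial\alpha(\sigma)\subseteq\Lambda(\sigma)$, and both sets
  meet each ray from the origin in $Y$ exactly once.  Thus
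  $\alpha(\sigma)=\bar\Lambda(\sigma)$, and $\triangle$ determines the triple.
  Surjectivity is Theorem~\ref{thm:first}.
\end{proof}

The same holds for the $Q$-part.  The two families overlap precisely in the
triangulations which have the origin as a vertex.

\section{For further research}
\noindent
We have not addressed the questions of \cite[Section~7]{AJP}, which concern
regularity, general polyhedral subdivisions, and summands with the origin on
the boundary.  Lemma~\ref{lem:cross} depends neither on the cells being
simplices nor on the position of the origin in the summands.  It would be
interesting to know whether chords lead to equally short answers in the last
two settings.

\end{document}
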